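\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\di}{\diamondsuit}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\bf Volume preserving symmetrization operators and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We prove that a finite group $G\subseteq O(n)$ admits a monotonic, volume preserving retraction of the convex bodies onto the $G$-symmetric ones if and only if $G$ is generated by reflections. This comes from a rigidity theorem, a special case of which says that a monotonic, volume preserving operator fixing all origin-symmetric ellipsoids is plus or minus the identity on the bodies containing the origin. No group has to be given in advance: if a monotonic, volume preserving, idempotent and Minkowski superadditive operator fixes the unit ball and one polytope, then its range is the class of bodies symmetric under some finite reflection group. For infinite groups the criterion fails, as a new symmetrization along hyperbolas shows.
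\end{abstract}

\section{Introduction}\label{s-intro}

\hspace*{1.5em}The usefulness of Steiner symmetrization rests on the fact that it creates symmetry while preserving convexity, inclusion and volume. Bianchi, Gardner and Gronchi \cite{BGG} began the axiomatic study of such operators. They showed that Steiner symmetrization is the only symmetrization in a hyperplane that has these three properties and leaves symmetric bodies unchanged (see also \cite{BGG2}, \cite{BGGK}). Saroglou \cite{Sa} then proved that there is no analogous operator for symmetry in the origin. These results deal with one prescribed involution at a time. Here we take up the general question behind them: which symmetries can such an operator produce at all? We first fix our terminology, which is mostly that of \cite{BGG} and \cite{Sa}.

We work in $\R^n$, $n\geq 2$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$, unit ball $B_2^n$ and unit sphere $\Sp$. The family of convex bodies (compact convex sets with interior points) is $\K_n^n$; polytopes are assumed to belong to it. The support function of a compact set $K$ is $h_K(x)=\max_{y\in K}\langle x,y\rangle$, and $d(x,K)$ is the distance from $x$ to $K$. The intrinsic volumes are written $V_j$, so that $V_n$ is the volume. Our general reference is \cite{S}.

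An operator $\di:\K_n^n\to\K_n^n$ is \textit{monotonic} if $K\subseteq L$ implies $\di K\subseteq\di L$. We call it \textit{admissible} if it is monotonic and volume preserving. No continuity or covariance is assumed. The operator is \textit{idempotent} if $\di\di K=\di K$, and \textit{superadditive} if $\di(K+L)\supseteq \di K+\di L$, for all $K,L\in\K_n^n$. A body $K$ is \textit{fixed} if $\di K=K$.

For a subgroup $G$ of $O(n)$, let $\K_G$ be the family of \textit{$G$-symmetric} convex bodies, those with $gK=K$ for all $g\in G$. A \textit{$G$-symmetrization} is an admissible operator that takes its values in $\K_G$ and fixes every member of $\K_G$. By a \textit{reflection} we always mean a reflection in a hyperplane through $o$. The subgroup of $G$ generated by the reflections in $G$ is denoted by $W$, and $G$ is a \textit{reflection group} if $G=W$. The trivial group is a reflection group.

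The basic examples come from a theorem of Klain \cite[Theorem 5.1]{Kl}. It states that the successive Steiner symmetrals of a convex body, in a sequence of hyperplanes taken from a finite set, converge to a body that is symmetric in each hyperplane used infinitely often. If $G$ is a finite reflection group, we may run periodically through its mirrors and obtain in the limit a $G$-symmetrization $S_G$. It is superadditive, because each Steiner symmetrization is. We divide our question into three problems.

\begin{problem}\label{p1}
For which finite groups $G\subseteq O(n)$ does a $G$-symmetrization exist?
\end{problem}
In Section \ref{s-rigid} we prove that it exists only for reflection groups (Theorem \ref{thm-cst}). For instance, there is a symmetrization for the full symmetry group of the cube, but none for its group of rotations. The statement has the same form as the theorem of Shephard, Todd and Chevalley on polynomial invariants \cite{ST}, \cite{Ch}. The case $G=\{\pm\id\}$ is due to Saroglou \cite[Theorem 4.1]{Sa}. His proof restricts the operator to lines and planes through $o$. This is not available in general: if $G$ is irreducible, every $G$-symmetric convex body lies within a bounded distance of a ball. The obstruction we find persists for Gaussian measure and in spherical and hyperbolic space (Corollary \ref{cor-measure}).

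\begin{problem}\label{p2}
Suppose that an admissible operator is only required to fix the $G$-symmetric bodies. Can it make other bodies at least partly more symmetric?
\end{problem}
It can do so only as far as the reflections in $G$ allow. We show that, on the $W$-symmetric bodies containing $o$, the operator coincides with a single element of $G$ (Theorem \ref{thm-rigid}). As a consequence, for $j\geq2$, a monotonic $V_j$-preserving operator that fixes all $o$-symmetric ellipsoids is $\pm\id$ on the bodies containing $o$ (Corollary \ref{cor-ell}). Unlike the rigidity theorems for endomorphisms of the lattice of convex bodies (see e.g. \cite{Gr}), these results assume neither injectivity nor compatibility with the lattice operations.

\begin{problem}\label{p3}
Can symmetrizations be characterized without prescribing a subspace or a group?
\end{problem}
In Section \ref{s-super} we consider admissible superadditive operators that fix $B_2^n$. The last two conditions are the ones that make Steiner symmetrization reduce surface area, since they give $\di K+tB_2^n\subseteq\di(K+tB_2^n)$. We prove that if such an operator is idempotent and fixes one polytope, then it is a $G$-symmetrization for some finite reflection group $G$. Without idempotence, fixing a single polytope that has no hyperplane of symmetry already forces the operator to be an orthogonal map (Theorem \ref{thm-super}).

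Finiteness is essential in Theorem \ref{thm-cst}. In Section \ref{s-hyp} we construct a $G$-symmetrization for an infinite compact group whose symmetric bodies are not those of any reflection group. We do not classify the infinite groups, and we do not address the questions of \cite{BGG} and \cite{Sa} on intermediate intrinsic volumes and general subspaces.

The proof of the rigidity theorem has two steps. First, we erect pyramids on some facets of a suitable $G$-symmetric polytope. Brunn's theorem and a trigonometric inequality show that the operator cannot split the volume of a pyramid among its images under $G$. Second, a continuation argument extends this local information to all bodies.

\section{Fixed bodies}\label{s-fixed}
\hspace*{1.5em}The two lemmas below rely on the fact that a proper closed subset of a convex body has smaller volume. In both, $\di$ is admissible.

\begin{lemma}\label{l-lattice}
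If $\di K\subseteq K$ or $\di K\supseteq K$, then $K$ is fixed. The intersection of a non-empty family of fixed bodies, and the closed convex hull of their union, are fixed whenever they are convex bodies.
\end{lemma}
\begin{proof}
The first claim holds because $K$ and $\di K$ have the same volume. By monotonicity, the intersection satisfies the first inclusion and the convex hull the second.
\end{proof}

\begin{lemma}\label{l-glue}
Let $X$, $Y$ and $X\cup Y$ be convex bodies. If $\di X\cap\di Y\subseteq X\cap Y$, then $\di(X\cup Y)=\di X\cup\di Y$.
\end{lemma}
\begin{proof}
The set $\di X\cup\di Y$ is a closed subset of $\di(X\cup Y)$, and its volume is at least $V_n(X)+V_n(Y)-V_n(X\cap Y)=V_n(X\cup Y)$.
\end{proof}

\section{Roofs over polytopes}\label{s-roofs}
\hspace*{1.5em}This section contains the geometric tools for Section \ref{s-rigid}. Let $Q$ be a polytope. For a facet $D$ of $Q$, let $\nu_D$ be the outer unit normal and $H_D\supseteq Q$ the corresponding closed half-space. Two facets $D,D'$ are \textit{adjacent} if $R=D\cap D'$ is a \textit{ridge}, that is, an $(n-2)$-dimensional face. We write $\theta_R$ for the angle between $\nu_D$ and $\nu_{D'}$, and $m_R=V_{n-2}(R)$, with $m_R=1$ if $n=2$. We call $Q$ \textit{obtuse} if $\theta_R<\pi/2$ for every ridge.

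Let $Q$ be obtuse. On $\aff D$, let $d_{D,R}$ be the signed distance from $\aff R$, taken non-negative on $D$. For $0\leq\alpha\leq\theta_R$ put
$$H_{D,R}(\alpha)=\{x+s\nu_D:x\in\aff D,\ s\leq d_{D,R}(x)\tan\alpha\}.$$
These are exactly the half-spaces that have $R$ in their boundary and whose outer normal lies between $\nu_D$ and $\nu_{D'}$. They contain $H_D\cap H_{D'}$, and
$$H_{D,R}(\alpha)=H_{D',R}(\theta_R-\alpha),\qquad H_{D,R}(\theta_R)=H_{D'}.$$

\begin{definition}
Given an angle $\alpha_R\in[0,\theta_R]$ for each ridge $R\subseteq D$, the \textit{roof} over $D$ with these angles is
$$P_D(\alpha)=\big\{x+s\nu_D:x\in D,\ 0\leq s\leq\min_R d_{D,R}(x)\tan\alpha_R\big\}.$$
The roof with $\alpha_R=\theta_R$ for all $R$ is denoted by $P_D$.
\end{definition}
A roof with positive angles is a pyramid with base $D$ if the functions $d_{D,R}\tan\alpha_R$ take a common positive value at some point. This always happens when $D$ is a simplex.

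\begin{lemma}\label{l-roofs}
Let $Q$ be an obtuse polytope.
\begin{enumerate}[i)]
\item $P_D\setminus Q$ is the set of points that lie outside $H_D$ and in $H_E$ for every facet $E\neq D$. In particular, the sets $P_D\setminus Q$ are pairwise disjoint.
\item If $\alpha_{D,R}+\alpha_{D',R}\leq\theta_R$ for every ridge $R=D\cap D'$, then $Q\cup\bigcup_DP_D(\alpha_D)$ is convex. In particular, the union of $Q$ and roofs $P_D$ over pairwise non-adjacent facets is convex.
\item If $M$ is a convex body with $Q\subseteq M\subseteq Q\cup\bigcup_DP_D$, then for every ridge $R=D\cap D'$ there is $\alpha\in[0,\theta_R]$ with $M\subseteq H_{D,R}(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By definition, $P_D\setminus Q$ consists of the points $z\notin H_D$ that lie in $H_{D'}$ for all $D'$ adjacent to $D$. Suppose that such a point is outside $H_E$, where $E\neq D$. The segment from $z$ to a relatively interior point of $E$ meets $\aff D$ in a point that lies in all the $H_{D'}$, hence in $D$, but not in $H_E$. This is impossible.\\
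(ii) Each half-space $H_{D,R}(\alpha_{D,R})$ contains $Q$ and $P_D(\alpha_D)$. It contains $P_{D'}(\alpha_{D'})$ by the condition on the angles, and all other roofs by (i). Conversely, a point of the intersection of these half-spaces that is outside $H_D$ lies in $P_D(\alpha_D)$. So the union in question equals this intersection.\\
(iii) By (i), $M$ misses the open convex wedge $\R^n\setminus(H_D\cup H_{D'})$. A hyperplane separating the two contains $R$, and its normal lies between $\nu_D$ and $\nu_{D'}$.
\end{proof}

\begin{lemma}\label{l-brunn}
Suppose that $P_D$ is a pyramid with base $D$ and that $V_n(P_D(\alpha))\geq pV_n(P_D)$, where $p>0$. Then all $\alpha_R$ are positive, and
$$p\sum_{R\subseteq D}m_R\cot\alpha_R\leq\sum_{R\subseteq D}m_R\cot\theta_R.$$
\end{lemma}
\begin{proof}
The angles are positive because the roof has positive volume. Put $c=\sum m_R\cot\alpha_R$, and let $v(s)$ be the $(n-1)$-volume of the section of $P_D(\alpha)$ at height $s$. This section is a translate of $\{x\in D:d_{D,R}(x)\geq s\cot\alpha_R\text{ for all }R\}$, so $v'(0)=-c$. By Brunn's theorem, $v^{1/(n-1)}$ is concave on its support. Hence
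$$V_n(P_D(\alpha))\leq v(0)\int_0^\infty\Big(1-\frac{cs}{(n-1)v(0)}\Big)_+^{n-1}ds=\frac{(n-1)V_{n-1}(D)^2}{nc},$$
with equality for pyramids. Comparing with the case $\alpha=\theta$ gives the claim.
\end{proof}

\begin{lemma}\label{l-polytope}
For every finite group $G\subseteq O(n)$ there is an obtuse $G$-symmetric polytope $Q$, with $o\in\inte Q$, that has the following properties.
\begin{enumerate}[a)]
\item For every facet $F$, the roof $P_F$ is a pyramid with base $F$.
\item The stabilizer in $G$ of each facet is contained in $W$, and each reflection in $G$ stabilizes some facet.
\item Adjacent facets lie in different $G$-orbits. If $g\in G$, and both $F'$ and $gF'$ are adjacent to a facet $F$, then $g\in W$.
\item If $n\geq3$, there are three pairwise adjacent facets. If $n=2$ and $G$ consists of rotations, the edges can be colored alternately black and white so that $G$ preserves the colors.
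\end{enumerate}
\end{lemma}
\begin{proof}
Start with a $G$-symmetric polytope between $B_2^n$ and $1.1B_2^n$. For $k=n-1,\dots,1$ in turn, add to the convex hull the points $(1+\varepsilon_k)c$, where $c$ runs over the centroids of the $k$-faces of the original polytope. No facet present at that stage contains two of these $k$-faces. So, for small enough $\varepsilon_k$, each step is a stellar subdivision of the boundary (cf. \cite{ES}). We obtain a $G$-symmetric simplicial polytope $Q_0$, between $B_2^n$ and $1.2B_2^n$, whose boundary complex is the barycentric subdivision of the original one. An outer normal at $x\in\partial Q_0$ makes an angle less than $\pi/4$ with $x$, so $Q_0$ is obtuse.

Label each vertex of $Q_0$ by the dimension of the face from which it comes. The vertices of a facet have distinct labels, and $G$ preserves labels. Thus an element of $G$ that stabilizes a face fixes it pointwise. In particular, facets have trivial stabilizers. If $\sigma\neq\id$ stabilizes a ridge $R$, then $\sigma$ is the reflection in the linear hull of $R$, and it interchanges the two facets at $R$. We then call $R$ a \textit{mirror ridge}. The fixed points in $\partial Q_0$ of a reflection in $G$ form a union of faces, so every reflection in $G$ has a mirror ridge.

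Put $\alpha_{D,R}=\theta_R/2$ if $R$ is a mirror ridge and $\alpha_{D,R}=\theta_R/3$ otherwise, and let $Q=Q_0\cup\bigcup_DP_D(\alpha_D)$. This is a $G$-symmetric polytope by Lemma \ref{l-roofs}. Each $P_D(\alpha_D)$ is a simplex, with apex $a_D$ say, and $\partial Q$ is triangulated by the simplices $\Delta(D,R)=\conv(R\cup\{a_D\})$. Let $F(D,R)$ be the facet of $Q$ containing $\Delta(D,R)$. Its hyperplane bounds $H_{D,R}(\alpha_{D,R})$, so it meets $Q_0$ exactly in $R$. There are two cases; in both, $R'$ runs over the ridges of $D$ other than $R$.
\begin{itemize}
\item If $R=D\cap D'$ is not a mirror ridge, then $F(D,R)=\Delta(D,R)$. Its neighbors are the facets $F(D,R')$ and the facet $F(D',R)$.
\item If $R$ is a mirror ridge of $\sigma$, then $F(D,R)=\Delta(D,R)\cup\sigma\Delta(D,R)$. Its neighbors are the facets $F(D,R')$ and $\sigma F(D,R')$.
\end{itemize}
The normals of $F(D,R)$ and $F(D,R')$ are within less than $\pi/4$ of $\nu_D$. In the first case, those of $F(D,R)$ and $F(D',R)$ make the angle $\theta_R/3$. So $Q$ is obtuse.

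The stabilizer of $F(D,R)$ is that of $R$, which gives (b). Define the \textit{type} of $F(D,R)$ as the label missing from $R$; it is preserved by $G$. Adjacent facets of equal type are of the form $F(D,R)$, $F(D',R)$, where $R$ has trivial stabilizer, so they lie in different orbits. By the list above, two neighbors of $F$ of equal type are related by an element of the stabilizer of $F$. Together with (b), this gives (c).

For (d), take $F(D,R)$ for three ridges $R$ of one facet $D$ if $n\geq3$. If $n=2$ and $G$ consists of rotations, each edge of $Q_0$ gives two edges of $Q$; color the first, counterclockwise, black and the second white.

Finally, (a) needs proof only when $R$ is a mirror ridge and $F=F(D,R)$. For $E=F\cap F(D,R')$, the affine function $d_{F,E}\tan\theta_E$ vanishes on $R\cap R'$ and is positive at the remaining vertex of $R$. So on $R$ these $n-1$ functions are positive multiples of the barycentric coordinates, and they take a common positive value at some point of $R$. This point is fixed by $\sigma$, so the functions belonging to the ridges $\sigma E$ take the same value there.
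\end{proof}

\section{Operators that fix the $G$-symmetric bodies}\label{s-rigid}
\hspace*{1.5em}We now solve Problems \ref{p1} and \ref{p2}.

\begin{theorem}\label{thm-rigid}
Let $G\subseteq O(n)$ be finite, and let $W$ be the subgroup generated by its reflections. Let $\di:\K_n^n\to\K_n^n$ be monotonic and volume preserving, and suppose that $\di K=K$ for all $K\in\K_G$. Then there is $g\in G$ such that $\di K=gK$ for every $K\in\K_W$ that contains $o$.
\end{theorem}

\begin{theorem}\label{thm-cst}
A finite group $G\subseteq O(n)$ admits a $G$-symmetrization if and only if it is generated by reflections.
\end{theorem}

Theorem \ref{thm-rigid} is trivial if $G=W$. In the next two propositions we therefore assume that $G\neq W$, that $\di$ is as in that theorem, and that $Q$ is any polytope with the properties of Lemma \ref{l-polytope}. For a facet $D$ of $Q$, set
$$K_D=Q\cup\bigcup_{h\in W}hP_D,\qquad L_D=Q\cup\bigcup_{h\in G\setminus W}hP_D.$$
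By property (c) and Lemma \ref{l-roofs} (ii), the sets $K_D$, $L_D$ and $K_D\cup L_D$ are convex bodies. They are all $W$-symmetric, and the last is $G$-symmetric.

\begin{proposition}\label{prop-roofs}
There is $g\in G$ such that $\di L_D=gL_D$ for every facet $D$.
\end{proposition}
\begin{proof}
Since $Q$ and $K_D\cup L_D$ are fixed,
\begin{equation}\label{e-sandwich}
Q\subseteq\di K_D,\ \di L_D\subseteq Q\cup\bigcup_{g\in G}gP_D.
\end{equation}
For $g\in G$, define
$$p_g(D)=\frac{V_n(\di K_D\cap gP_D)}{V_n(P_D)},\qquad q_g(D)=\frac{V_n(\di L_D\cap gP_D)}{V_n(P_D)}.$$
The stabilizer of $D$ lies in $W$ and $\di$ preserves volume, so
\begin{equation}\label{e-mass}
\sum_{g\in G}p_g(D)=\#W,\qquad\sum_{g\in G}q_g(D)=\#G-\#W.
\end{equation}

Let $(D,D')$ be an ordered pair of adjacent facets and $R=D\cap D'$. By (c), the facets $wD$, $w\in W$, and $hD'$, $h\in G\setminus W$, are pairwise non-adjacent. Hence $K_D\cup L_{D'}$ is convex. Also, $D$ and $D'$ lie in different orbits, so (\ref{e-sandwich}) gives $\di K_D\cap\di L_{D'}=Q$. By Lemma \ref{l-glue}, the union $\di K_D\cup\di L_{D'}$ is convex. Lemma \ref{l-roofs} (iii) now provides, for each $g\in G$, non-negative angles $\alpha=\alpha_g(D,D')$ and $\beta=\beta_g(D,D')$ with $\alpha+\beta=\theta_R$ and
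$$\di K_D\cup\di L_{D'}\subseteq H_{gD,gR}(\alpha)=H_{gD',gR}(\beta).$$

Fix $g$. For given $D$, the set $\di K_D\cap gP_D$ lies in the roof over $gD$ with angles $\alpha_g(D,\cdot)$. For given $D'$, the set $\di L_{D'}\cap gP_{D'}$ lies in the roof over $gD'$ with angles $\beta_g(\cdot,D')$. Apply Lemma \ref{l-brunn} to these roofs, multiply by $p_g(D)$ and $q_g(D')$ respectively, and add over all facets. Writing $p=p_g(D)$ and $q=q_g(D')$, we obtain
\begin{equation}\label{e-upper}
\sum_{(D,D')}m_R\big(p^2\cot\alpha+q^2\cot\beta\big)\leq\sum_{(D,D')}m_R(p+q)\cot\theta_R.
\end{equation}
Here a term with $p=0$ or $q=0$ is read as zero, even if the corresponding angle vanishes.

On the other hand, if $\alpha,\beta>0$ and $\alpha+\beta=\theta<\pi/2$, then
\begin{align*}
p^2(\cot\alpha-\cot\theta)+q^2(\cot\beta-\cot\theta)
&=\frac1{\sin\theta}\Big(p^2\frac{\sin\beta}{\sin\alpha}+q^2\frac{\sin\alpha}{\sin\beta}\Big)\\
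&\geq\frac{2pq}{\sin\theta}=2pq\Big(\cot\theta+\tan\frac\theta2\Big).
\end{align*}
In other words,
\begin{equation}\label{e-lower}
p^2\cot\alpha+q^2\cot\beta\geq(p+q)^2\cot\theta+2pq\tan\frac\theta2.
\end{equation}
This is also true when $pq=0$, which covers the case of a vanishing angle. Insert (\ref{e-lower}) into (\ref{e-upper}), use $x^2-x=(x-1)^2+(x-1)$ with $x=p+q$, and sum over $g\in G$. For each pair $(D,D')$, the linear terms cancel by (\ref{e-mass}). What remains is
$$\sum_{g\in G}\sum_{(D,D')}m_R\Big((p+q-1)^2\cot\theta_R+2pq\tan\frac{\theta_R}2\Big)\leq0.$$
All terms are non-negative. Hence, whenever $D$ and $D'$ are adjacent, one of $p_g(D)$ and $q_g(D')$ is $0$ and the other is $1$.

Let $S(D)=\{g\in G:q_g(D)=0\}$. By (\ref{e-mass}), this set has $\#W$ elements. For every neighbor $D'$ of $D$ we have $S(D')=\{g:p_g(D)=1\}$, and
\begin{equation}\label{e-images}
\di L_D=Q\cup\bigcup_{g\notin S(D)}gP_D,\qquad\di K_D=Q\cup\bigcup_{g\in S(D')}gP_D.
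\end{equation}
In particular, $S$ takes the same value on any two facets with a common neighbor. It remains to show that $S$ is constant and equal to a coset $gW$.

If $n\geq3$, the adjacency graph is connected and contains a triangle, so $S$ is constant. By its definition, $S(D)$ is invariant under right multiplication by the stabilizer of $D$. Thus $SW=S$ by (b), and $S$ is a coset.

If $n=2$, then $G\neq W$ forces $G$ to consist of rotations, so $W$ is trivial. Then $S=\{g\}$ on the black edges and $S=\{g'\}$ on the white ones. Suppose that $h=g'^{-1}g\neq\id$, and let $D$ be black. Then $K_{hD}\subseteq L_D$ and $hD$ is black, so (\ref{e-images}) gives $\di L_D\supseteq g'hP_D=gP_D$. This contradicts $g\in S(D)$.
\end{proof}

We next transfer this information from polytopes to balls. For $\nu\in\Sp$ and $0<r<s$, define a cap and a truncated ball by
\begin{align*}
\Gamma(\nu,r,s)&=\{x\in sB_2^n:\langle x,\nu\rangle\geq r\},\\
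C(\nu,r,s)&=\{x\in sB_2^n:\langle x,w\nu\rangle\leq r\text{ for all }w\in W\}.
\end{align*}
We say that an operator \textit{fixes small truncations} if there is a dense open set $\Omega\subseteq\Sp$ with the following property. Every point $r_0\nu_0$, with $r_0>0$ and $\nu_0\in\Omega$, has an open neighborhood $U$ such that $C(\nu,r,s)$ is fixed whenever $\Gamma(\nu,r,s)\subseteq U$.

\begin{proposition}\label{prop-caps}
There is $g\in G$ such that $g^{-1}\di$ fixes small truncations.
\end{proposition}
\begin{proof}
For $t>0$, let $g_t$ be given by Proposition \ref{prop-roofs} for the polytope $tQ$. Suppose that $\Gamma=\Gamma(\nu,r,s)$ lies in $\inte(tP_D)$, and write $C=C(\nu,r,s)$. Let
$$C'=\{x\in sB_2^n:\langle x,h\nu\rangle\leq r\text{ for all }h\in G\}.$$
The body $tL_D$ contains $h\Gamma$ for $h\in G\setminus W$. By (b) and Lemma \ref{l-roofs} (i), it misses $w\Gamma$ for $w\in W$. Therefore
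$$C=C'\cup(tL_D\cap sB_2^n).$$
The admissible operator $g_t^{-1}\di$ fixes $C'$, $tL_D$ and $sB_2^n$. By Lemma \ref{l-lattice}, $\di C=g_tC$.

We have $s\nu\notin C$, whereas $sh\nu\in C$ for $h\in G\setminus W$. So the stabilizer of $C$ in $G$ is $W$, and $\di C$ determines the coset $g_tW$. The same cap lies in $\inte(t'P_D)$ for all $t'$ near $t$. Hence $g_tW$ is locally constant in $t$, and so equals a single coset $gW$.

Let $\Omega$ be the set of directions of the relatively interior points of the facets of $Q$. A ray with such a direction meets $\inte P_D$ for some $D$. Each of its non-zero points thus lies in a set $\inte(tP_D)$, which we take as $U$.
\end{proof}

\begin{proposition}\label{prop-cont}
Let $\di$ be an admissible operator that fixes all $o$-symmetric balls and fixes small truncations. Then $\di$ fixes every $M\in\K_W$ that contains $o$.
\end{proposition}
\begin{proof}
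Let $N$ be the intersection of all fixed $W$-symmetric bodies containing $M$. Then $N$ is fixed and $W$-symmetric. Suppose that $N\neq M$. Choose $\nu_0\in\Omega$, with trivial stabilizer in $W$, such that $r_0:=h_N(\nu_0)>h_M(\nu_0)\geq0$. Let $U$ be the corresponding neighborhood of $r_0\nu_0$, taken so small that the sets $wU$, $w\in W$, are pairwise disjoint.

Take distinct unit vectors $u,\nu$ near $\nu_0$, named so that $h_N(u)\leq h_N(\nu)$. Choose $s$ with $h_N(u)<s<h_N(u)/\langle u,\nu\rangle$, and put $r=s\langle u,\nu\rangle$ and $y=su$. If $u$ and $\nu$ are close enough to $\nu_0$, then
\begin{equation}\label{e-choice}
h_M(\nu)<r<h_N(\nu),\qquad y\in\Gamma(\nu,r,s)\subseteq U.
\end{equation}

The body $A'=\conv(N\cup sB_2^n)$ is fixed. Since $h_N<s$ near $u$, it coincides with $sB_2^n$ near $y$, and $y$ is its only point with $\langle x,u\rangle=s$. So for small $\varepsilon>0$ we have $h_N(u)<s-\varepsilon$ and
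$$\{x\in A':\langle x,u\rangle\geq s-\varepsilon\}=\Gamma(u,s-\varepsilon,s)\subseteq U.$$
Set $A=\{x\in A':\langle x,wu\rangle\leq s-\varepsilon\text{ for all }w\in W\}$. Then $A'=A\cup sB_2^n$. An extreme point of $A$ either lies on one of the cutting hyperplanes or is an extreme point of $A'$; in both cases it belongs to $N\cup sB_2^n$. Hence $A=\conv(N\cup C(u,s-\varepsilon,s))$, and $A$ is fixed.

Now put
$$Z=\{x:\langle x,w\nu\rangle\leq r\text{ for all }w\in W\},\qquad X=A\cap Z,\qquad Y=sB_2^n\cap Z.$$
The body $Y=C(\nu,r,s)$ is fixed, and $X\cup Y=A'\cap Z$ is convex. Since $\di X\subseteq A$, we have $\di X\cap\di Y\subseteq A\cap Y=X\cap Y$. By Lemma \ref{l-glue},
$$\di(A'\cap Z)=\di X\cup Y.$$
The point $y$ satisfies $\langle y,\nu\rangle=r$ and lies in no $wU$ with $w\neq\id$. So $y\in Y\setminus A$, and by symmetry $wy\in Y\setminus A$ for every $w\in W$. Near $wy$, the convex body $\di(A'\cap Z)$ therefore coincides with $Y$. Thus $\langle\cdot,w\nu\rangle$ has at $wy$ a local, and hence a global, maximum on this body, with value $r$.

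It follows that $\di(A'\cap Z)\subseteq Z$. Also $\di(A'\cap Z)\subseteq\di A'=A'$, so $A'\cap Z$ is fixed. By (\ref{e-choice}), this $W$-symmetric body contains $M$ but does not contain $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Apply Proposition \ref{prop-cont} to the operator $g^{-1}\di$ of Proposition \ref{prop-caps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cst}]
If $G=W$, take the operator $S_G$ described in the Introduction. Conversely, let $\di$ be a $G$-symmetrization. Choose $\nu\in\Sp$ with trivial stabilizer in $G$, and let $K=\conv(B_2^n\cup2W\nu)$. By Theorem \ref{thm-rigid}, $gK=\di K\in\K_G$ for some $g\in G$, so $K\in\K_G$. The points of $K$ of norm $2$ form the set $2W\nu$, so $G=W$.
\end{proof}

\begin{remark}\rm
The condition $o\in K$ in Theorem \ref{thm-rigid} cannot be omitted, even for $G=\{\pm\id\}$. If $o\notin K$, write $\{\lambda>0:x\in\lambda K\}=[a(x),b(x)]$ for $x$ in the interior of the cone spanned by $K$. Then $a$ is convex and $b$ is concave. The function $(a^{-n}-b^{-n})^{-1/n}$ is convex on $\{0<a<b\}$, increasing in $a$ and decreasing in $b$. It therefore gives the gauge of a convex body that contains $o$ and has the same volume as $K$ (a directed chordal symmetral, in the terminology of \cite{G}). Replacing $K$ by this body when $o\notin K$, and fixing all other bodies, defines an admissible operator.
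\end{remark}

The first corollary turns the case $i=0$ of \cite[Theorem 4.1]{Sa} from a non-existence statement into a classification. The reduction to subspaces is taken from that paper.

\begin{corollary}\label{cor-ell}
Let $2\leq j\leq n$, and let $\di:\K_n^n\to\K_n^n$ be monotonic and $V_j$-preserving. If $\di$ fixes every $o$-symmetric ellipsoid, then there is $\epsilon\in\{1,-1\}$ such that $\di K=\epsilon K$ whenever $o\in K$.
\end{corollary}
\begin{proof}
Every $o$-symmetric body is an intersection of $o$-symmetric ellipsoids, and $V_j$ is strictly increasing on $\K_n^n$. So $\di$ fixes all $o$-symmetric bodies. For a compact convex set $K$, let $\overline\di K=\bigcap_m\di(K+m^{-1}B_2^n)$, the natural extension of \cite{Sa}. It is monotonic and fixes all $o$-symmetric compact convex sets. By the continuity of $V_j$, it preserves $V_j$ and agrees with $\di$ on $\K_n^n$.

Let $E$ be a $j$-dimensional subspace. Since $\overline\di$ fixes the $o$-symmetric balls of $E$, it induces an admissible operator on the convex bodies of $E$. As $j\geq2$, the map $-\id$ is not a reflection of $E$. By Theorem \ref{thm-rigid}, the induced operator is multiplication by a sign $\epsilon(E)$ on the bodies containing $o$. For a segment $I=[o,x]\subseteq E$, we get
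$$\overline\di I\subseteq\epsilon(E)\big(I+m^{-1}(B_2^n\cap E)\big)\subseteq\di(I+m^{-1}B_2^n)$$
for all $m$, so $\overline\di I=\epsilon(E)I$. Any two vectors lie in a common $E$, so the sign does not depend on $E$. If $o\in K$, it follows that $\di K\supseteq\epsilon K$, and equality holds because $V_j$ is preserved.
\end{proof}

Central symmetrization, $K\mapsto\frac12(K-K)$, shows that this fails for $j=1$. Note also that an admissible operator commuting with $SL(n)$ fixes all $o$-symmetric ellipsoids, so it is $\pm\id$ on the bodies containing $o$.

\begin{corollary}\label{cor-measure}
Let $G\subseteq O(n)$ be finite, and let $\mu$ be a measure on a ball $\rho B_2^n$ whose density is continuous and positive at $o$. Suppose that the convex bodies in $\rho B_2^n$ admit a monotonic, $\mu$-preserving retraction $\di$ onto the $G$-symmetric ones. Then $G$ is generated by reflections.
\end{corollary}
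\begin{proof}
If $K\subseteq tB_2^n$, then $m\,\di(m^{-1}K)$ is defined for large $m$ and lies in $tB_2^n$. Its volume tends to $V_n(K)$. The Hausdorff limit along a fixed free ultrafilter on $\mathbb N$ therefore defines a $G$-symmetrization, and Theorem \ref{thm-cst} applies.
\end{proof}

This covers Gaussian measure and, through the projective models, spherical and hyperbolic volume.

\section{Superadditive operators}\label{s-super}
\hspace*{1.5em}The hypotheses of our answer to Problem \ref{p3} mention no symmetry.

\begin{theorem}\label{thm-super}
Let $\di:\K_n^n\to\K_n^n$ be monotonic, volume preserving and superadditive. Suppose that $\di$ fixes $B_2^n$ and some polytope $P$.
\begin{enumerate}[i)]
\item There is a finite group $G\subseteq O(n)$ such that the fixed bodies are exactly the $G$-symmetric ones.
\item There is $g\in G$ such that $\di K=gK$ for all $K\in\K_W$. In particular, if $P$ has no hyperplane of symmetry, then $\di K=gK$ for all $K\in\K_n^n$.
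\item If $\di$ is idempotent, then $G$ is a reflection group and $\di$ is a $G$-symmetrization. Every finite reflection group arises in this way.
\end{enumerate}
\end{theorem}

Schwarz symmetrization shows that the polytope is needed. The operator $K\mapsto(V_n(K)/V_n(P))^{1/n}P$, where $o\in P$, shows that the ball is needed; it is superadditive by the Brunn--Minkowski inequality.

For the rest of this section, $\di$ is as in the theorem. Write $x\sim y$ if $h_K(x)=h_K(y)$ for every fixed $K$. The equivalence classes $[x]$ are compact and lie on spheres centered at $o$, and $[tx]=t[x]$ for $t>0$. A function is \textit{basic} if it is constant on classes, and a set is \textit{saturated} if it is a union of classes.

We shall see that the classes are equidistant, so that they are the fibers of a submetry. Saturated convex sets of submetries were studied by Mendes \cite{M}. Submetries with finite fibers are orbifold coverings by a theorem of Lange \cite{L}, and Lemma \ref{l-group} below is close to this result; we give it a direct proof.

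\begin{lemma}\label{l-equi}
A convex body is fixed if and only if its support function is basic. Fixed bodies are saturated. For every class $E$, the functions $h_E$ and $d(\cdot,E)$ are basic.
\end{lemma}
\begin{proof}
Let $K$ and $L$ be fixed. By superadditivity and Lemma \ref{l-lattice}, $K+L$ is fixed. So is $m^{-1}K$, since $m\,\di(m^{-1}K)\subseteq\di K$. If $M=\{x:x+L\subseteq K\}$ is a body, then $\di M+L\subseteq K$, so $M$ is fixed. A body that is a Hausdorff limit of fixed bodies $K_m$ can be written as $\bigcap_m(K_m+\varepsilon_mB_2^n)$ with rational $\varepsilon_m\to0$, so it is fixed as well. In particular, all positive dilates of $K$ are fixed.

The differences $h_K-h_L$, with $K$ and $L$ fixed, thus form a vector space of functions on $\Sp$ that contains the constants. It is a lattice, because
$$\max(h_K-h_L,0)=h_{\conv(K\cup L)}-h_L.$$
By the lattice form of the Stone--Weierstrass theorem, it is dense in the space of continuous basic functions on $\Sp$. For such a function $f$, put
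$$K_f=\{x:\langle x,u\rangle\leq f(u)\text{ for all }u\in\Sp\}.$$
If $f=h_K-h_L$, then $K_f=\{x:x+L\subseteq K\}$. Approximating a general $f$ uniformly from above, we see that $K_f$ is fixed whenever it is a body. This proves the first claim.

Let $E\subseteq\Sp$ be non-empty, closed and saturated. The quotient $\Sp/\!\sim$ is compact and metrizable, so there is a continuous basic $\psi\geq0$ that vanishes exactly on $E$. For $0<r<1$ and $f_m=\min(1,r+m\psi)$, the bodies $K_{f_m}$ increase and converge to $C=\{x\in B_2^n:h_E(x)\leq r\}$. So $h_C$ is basic. For a unit vector $u$, we have $h_C(u)=1$ if and only if $h_E(u)\leq r$. Hence, if $\delta$ is the geodesic distance from $E$ in $\Sp$, the function $\min(\delta,\pi/2)$ is basic. Applying this to the saturated sets $\{\delta\leq t\}$ and letting $t$ increase to $\pi/2$, we find that $\delta$ is basic, and so is $h_E=\cos\delta$.

By homogeneity, $h_E$ is basic on $\R^n$ for every class $E$. The same then holds for $d(x,E)^2=|x|^2+|e|^2-2h_E(x)$, where $e\in E$. Finally, a fixed body $K$ is defined by the inequalities $h_{[u]}(x)\leq h_K(u)$, $u\in\Sp$, so it is saturated.
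\end{proof}

Consequently, the distance to a non-empty saturated set is basic, the closure of a saturated set is saturated, and
\begin{equation}\label{e-lift}
\text{if $x\sim x'$ and $y\in\R^n$, there is $y'\sim y$ with $|x'-y'|\leq|x-y|$.}
\end{equation}

\begin{lemma}\label{l-finite}
There is a non-empty open set whose points have finite classes of bounded cardinality.
\end{lemma}
\begin{proof}
For $0\leq k\leq n-1$, let $\Sigma_k$ be the union of the $k$-faces of $P$, and let $d_k=d(\cdot,\Sigma_k)$. We first show that each $\Sigma_k$ is saturated. This is true of $\Sigma_{n-1}=\partial P$. Suppose that it is true of $\Sigma_k$, where $k\geq1$. By (\ref{e-lift}), the function
$$\lambda(x)=\lim_{t\to0^+}\frac1t\Big(\max_{|y-x|\leq t}d_k(y)-d_k(x)\Big),\qquad x\notin\Sigma_k,$$
is basic. Near $x$, the function $d_k$ is the minimum of the distances to the $k$-faces, which are $C^1$ and have unit gradients. So the limit exists, and it equals $1$ exactly when $x$ has a unique nearest point in $\Sigma_k$. The set $Z$ of points with more than one nearest point is therefore saturated.

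Near a relatively interior point of a $k$-face, $\Sigma_k$ is flat, so such a point is not in $\overline Z$. A point $x\in\Sigma_{k-1}$ lies in at least two $k$-faces, so near $x$ the set $\Sigma_k$ coincides with a non-convex cone with apex $x$. By Motzkin's theorem \cite[Theorem 1.2.4]{S}, some point has two nearest points in this cone. By scaling, $x\in\overline Z$. Thus $\Sigma_{k-1}=\Sigma_k\cap\overline Z$ is saturated, which completes the induction.

By Hoffman's error bound for linear inequalities \cite{H}, there is $c\geq1$ such that
$$d(x,F\cap F')\leq c\,\big(d(x,F)+d(x,F')\big)$$
for all $x$ and all faces $F,F'$ of $P$. If the faces are disjoint, we read the left side as $1$. Put $d_{-1}=1$ and
$$O=\{x:0<2c\,d_k(x)<d_{k-1}(x)\text{ for }k=0,\dots,n-1\}.$$
This set is open and saturated. To find a point in it, start at a vertex and step successively into the relative interior of an edge, a $2$-face, and so on up to $\inte P$, with each step sufficiently small in terms of the earlier ones.

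Let $x\in O$, and let $F_k$ be a $k$-face nearest to $x$. If $F_{k-1}\not\subseteq F_k$, then $F_{k-1}\cap F_k$ is empty or lies in $\Sigma_{k-2}$. This gives $1\leq2c\,d_0(x)$ or $d_{k-2}(x)\leq2c\,d_{k-1}(x)$, and both are false. So $F_0\subset\dots\subset F_{n-1}$. Since $d_k(x)<d_{k-1}(x)$, we have $d_k(x)=d(x,\aff F_k)$. In orthonormal coordinates adapted to this flag, $d_k(x)^2=x_{k+1}^2+\dots+x_n^2$. The flag and the basic functions $d_k$ thus determine $x$ up to $2^n$ choices, and $P$ has finitely many flags.
\end{proof}

\begin{lemma}\label{l-group}
The classes are the orbits of a finite group $G\subseteq O(n)$.
\end{lemma}
\begin{proof}
In the open set of Lemma \ref{l-finite}, choose a point $z_1$ whose class $\{z_1,\dots,z_m\}$ has maximal cardinality. Let $U$ be a small open ball about $z_1$. By (\ref{e-lift}) and maximality, the class of $z\in U$ consists of exactly one point $g_i(z)$ near each $z_i$. For $z,z'\in U$,
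$$|g_i(z)-g_i(z')|=d(g_i(z),[z'])=d(z,[z'])=|z-z'|,$$
and $|g_i(z)|=|z|$. So each $g_i$ is the restriction of an orthogonal map, and $g_1=\id$. Let $G=\{g_1,\dots,g_m\}$. Fix $z\in U$ so that $g_lz=g_kg_jz$ holds only when $g_l=g_kg_j$. The Voronoi cones
$$C_i=\{x:\langle x,g_iz\rangle=h_{[z]}(x)\}$$
tile $\R^n$.

Let $x\in\inte C_i$, and suppose that $y\sim x$ and $y\in C_k$. For $z'$ near $z$,
$$\langle y,g_kz'\rangle\leq h_{[z']}(y)=h_{[z']}(x)=\langle x,g_iz'\rangle,$$
with equality at $z'=z$. A linear function with a local maximum is zero, so $y=g_kg_i^{-1}x$. Moreover, such a $y$ exists for every $k$. Indeed, (\ref{e-lift}) gives $y\sim x$ with $|y-g_kz|\leq|x-g_iz|=d(y,[z])$, and this means that $y\in C_k$. We conclude that
\begin{equation}\label{e-class}
[x]=\{g_kg_i^{-1}x:1\leq k\leq m\}\quad\text{for }x\in\inte C_i,
\end{equation}
and that $g_kg_i^{-1}C_i\subseteq C_k$ for all $i,k$. Hence $C_k=g_kC_1$.

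The mirror images of $g_kz$ in the facet hyperplanes of $C_k$ are exactly the points $g_lz$ for which $C_l$ is adjacent to $C_k$. Let $J$ be the set of indices of the cones adjacent to $C_1$. Since $C_k=g_kC_1$, these mirror images are also the points $g_kg_jz$, $j\in J$. By the choice of $z$, the set $G$ is closed under right multiplication by the $g_j$, $j\in J$. The adjacency graph of the tiling is connected, so every element of $G$ is a product of these $g_j$. Thus the finite set $G$ is closed under multiplication, and is a group.

By (\ref{e-class}), classes and orbits agree on a dense set. They agree everywhere, because the relation $\sim$ is closed and satisfies (\ref{e-lift}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-super}]
Part (i) follows from Lemmas \ref{l-equi} and \ref{l-group}. For (ii), let $g$ be given by Theorem \ref{thm-rigid} and let $K\in\K_W$. For large $t$, the body $K+tB_2^n$ contains $o$, so
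$$\di K+tB_2^n\subseteq\di(K+tB_2^n)=gK+tB_2^n.$$
Hence $\di K\subseteq gK$, and the volumes are equal. If $P$ has no hyperplane of symmetry, then $W$ is trivial, since $P\in\K_G$.

If $\di$ is idempotent, all its values are fixed. It is then a $G$-symmetrization, and Theorem \ref{thm-cst} applies. Conversely, for a finite reflection group $G$, the operator $S_G$ is idempotent and satisfies all the hypotheses.
\end{proof}

\section{Symmetrization along hyperbolas}\label{s-hyp}
\hspace*{1.5em}Schwarz symmetrization is a $G$-symmetrization for an infinite reflection group $G$. One might therefore expect Theorem \ref{thm-cst} to extend to compact groups, once groups with the same symmetric bodies are identified. It does not.

\begin{theorem}\label{thm-hyp}
Let $m\geq2$, and let $G$ be the group acting on $\R^m\times\R^m$ that is generated by $O(m)\times O(m)$ and the interchange of the factors. Then a $G$-symmetrization exists, although $\K_G\neq\K_{G'}$ for every group $G'$ generated by reflections.
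\end{theorem}

The construction moves chords along the hyperbolas $st=\text{const}$. Curved chords were used on the sphere by Leichtweiss and by Basit, Hoehner, L\'angi and Ledford (see \cite{BHLL}); there, convexity is preserved only under additional assumptions.

Let $C\subseteq\R^2$ be an unconditional convex body, that is, one symmetric in both axes. In the open positive quadrant, use the coordinates
$$(s,t)=(e^\tau/y,\ e^{-\tau}/y),\qquad y>0,\ \tau\in\R.$$
There $C$ is given by $y\geq\varphi(\tau)$, where $\varphi(\tau)$ is the maximum of $ae^\tau+be^{-\tau}$ over the points $(a,b)$ of the polar body with $a,b\geq0$. The function $\varphi$ is strictly convex and tends to infinity at $\pm\infty$. For $y\geq y_*:=\min\varphi$, write $\{\varphi\leq y\}=[l(y),r(y)]$ and $c(y)=(r(y)-l(y))/2$. Let $C^\sharp$ be the closure of the set $\{y\geq y_*,\ |\tau|\leq c(y)\}$ together with its images under the reflections in the axes.

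\begin{lemma}\label{l-hyp}
The set $C^\sharp$ is a convex body.
\end{lemma}
\begin{proof}
Put $\Phi_\mu(y)=\log\big(y+\sqrt{y^2-\mu^2}\big)$. If $a>0$, $b\geq0$ and $\mu=2\sqrt{ab}$, then the largest solution of $ae^\tau+be^{-\tau}=y$ is $\tau=\Phi_\mu(y)-\log2a$. The set $\{\tau:ae^\tau+be^{-\tau}\leq y\}$ is an interval of length $2\operatorname{arcosh}(y/\mu)$, which is infinite if $\mu=0$.

Fix $y_0>y_*$, and take functions $a_ie^\tau+b_ie^{-\tau}\leq\varphi$, $i=1,2$, that touch $\varphi$ at $r(y_0)$ and $l(y_0)$ respectively. With $\mu_i=2\sqrt{a_ib_i}\leq y_*$, they give
\begin{equation}\label{e-hyp1}
c(y)\leq c(y_0)+\frac12\sum_{i=1}^2\big(\Phi_{\mu_i}(y)-\Phi_{\mu_i}(y_0)\big),\qquad y\geq y_*,
\end{equation}
and $c(y_0)\leq\operatorname{arcosh}(y_0/\mu_i)$ for $i=1,2$.

Choose $\mu$ between $\mu_1$ and $\mu_2$ so that $\Phi_\mu'(y_0)$ is the mean of $\Phi'_{\mu_1}(y_0)$ and $\Phi'_{\mu_2}(y_0)$. For any value of the parameter, $\Phi'(y)$ is expressed through $p=\Phi'(y_0)>0$ by
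$$\Phi'(y)=\frac{p}{\sqrt{1+(y^2-y_0^2)p^2}}.$$
This is a concave function of $p$ if $y>y_0$, and a convex one if $y<y_0$. So the mean of $\Phi'_{\mu_1}(y)$ and $\Phi'_{\mu_2}(y)$ is at most $\Phi'_\mu(y)$ for $y>y_0$, and at least $\Phi'_\mu(y)$ for $y_*<y<y_0$. Integrating from $y_0$ and using (\ref{e-hyp1}), we get
$$c(y)\leq\Phi_\mu(y)-\log2a\quad\text{for }y\geq y_*,\qquad\text{where }\log2a:=\Phi_\mu(y_0)-c(y_0).$$
Let $b=\mu^2/4a$. From $c(y_0)\leq\operatorname{arcosh}(y_0/\mu)$ we obtain $2a\geq\mu$, that is, $a\geq b$. Hence, if $|\tau|\leq c(y)$,
$$ae^\tau+be^{-\tau}\leq ae^{|\tau|}+be^{-|\tau|}\leq y,$$
with equality at $y=y_0$, $\tau=c(y_0)$.

Thus $C^\sharp$ lies in the convex set $\{a|s|+b|t|\leq1\}$ and touches its boundary at this point. The same holds at $\tau=-c(y_0)$, with $a$ and $b$ interchanged. Since $c$ increases continuously from $0$ to $\infty$, these contact points account for every direction in the open quadrant except the diagonal. By continuity, $C^\sharp$ is the intersection of all these convex sets, and so is a convex body.
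\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hyp}]
Apply Schwarz symmetrization to the sections of a body $K$ parallel to the first factor, and then to the sections parallel to the second. These operators are admissible and fix every $O(m)\times O(m)$-symmetric body. The result has the form
$$\widetilde C=\{(x_1,x_2):(|x_1|,|x_2|)\in C\}$$
with $C$ an unconditional convex body. Define $\di K=\widetilde{C^\sharp}$.

By Lemma \ref{l-hyp}, this is a $G$-symmetric convex body. The map $C\mapsto C^\sharp$ is monotonic and fixes $C$ if $C$ is symmetric in the diagonal. The volume of $\widetilde C$ is a constant multiple of the integral, over the positive part of $C$, of
$$(st)^{m-1}\,ds\,dt=2y^{-2m-1}\,dy\,d\tau,$$
so it is unchanged. Hence $\di$ is a $G$-symmetrization.

Suppose that $\K_G=\K_{G'}$. Each reflection in $G'$ preserves the body $\{|x_1|+|x_2|\leq1\}$, whose extreme points form two disjoint connected spheres. As $m\geq2$, the reflection fixes a point of each sphere, and so preserves both factors. If $G'$ were generated by reflections, $B_2^m\times2B_2^m$ would belong to $\K_{G'}$. It does not belong to $\K_G$.
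\end{proof}

For $m=2$, the members of $\K_G$ are the unit balls of the norms on real $2\times2$ matrices that depend only on the singular values. This suggests the following question.

\begin{problem}
Which infinite compact groups $G\subseteq O(n)$ admit a $G$-symmetrization? In particular, is there one for $U(k)$ acting by conjugation on the Hermitian $k\times k$ matrices, when $k\geq3$?
\end{problem}

\end{document}
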